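\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts,latexsym}
\title{Sharp asymptotics for the time at which a high dimensional random walk surrounds its starting point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Question}[section]
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\one{\mathbf{1}}
\def\qed{\hfill$\Box$\bigskip}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\maketitle

\begin{abstract}
We show that the simple random walk on $\ZZ^n$ needs $(1+O(1/n))\,e^{2n+1/3-\gamma}$ steps for the origin to be interior to its convex hull with probability $1/2$, where $\gamma$ is Euler's constant. The previous upper bound was $e^{Cn}$. We also find both tails of the time at which this happens. The same leading term is obtained, with no symmetry assumption, for every centered isotropic walk whose steps satisfy a thin shell condition.
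\end{abstract}

\section{Introduction}

How many steps must a random walk in $\RR^n$ take before its convex hull surrounds the starting point? The question is due to Benjamini, and Eldan \cite{E} gave the first bounds for large $n$. In this paper we answer it up to a factor $1+o(1)$, for the simple random walk on $\ZZ^n$ and for a wide class of other walks.

Let $X,X_1,X_2,\dots$ be independent and identically distributed vectors in $\RR^n$, and put $S_k=X_1+\dots+X_k$. Define
$$
T=\min\{N:\ 0\mbox{ is an interior point of }\conv\{S_1,\dots,S_N\}\}.
$$
Thus $T>N$ means that the origin lies on the boundary of $\conv\{0,S_1,\dots,S_N\}$, or, in the language of \cite{E}, that it is an extremal point of the walk. Let $N_X$ be the least $N$ with $\PP(T\le N)\ge 1/2$, and write $N(n)$ for its value in the case of the simple random walk on $\ZZ^n$. Eldan also considered a Brownian motion observed at the points of a Poisson process of intensity $\alpha$ on $[0,1]$. Let $\alpha(n)$ be the least intensity at which the origin is extremal with probability at most $1/2$. He proved that $\alpha(n)$ and $N(n)$ lie between $e^{cn/\log n}$ and $e^{Cn\log n}$. Put
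$$
L_n=2n+\tfrac13-\gamma,
$$
where $\gamma$ is Euler's constant.

\begin{theorem}\label{main}
As $n\to\infty$,
$$
N(n)=(1+O(1/n))\,e^{L_n}\qquad\mbox{and}\qquad \alpha(n)=(1+O(1/n))\,e^{L_n}.
$$
\end{theorem}

The new part of this statement is the upper bound for $N(n)$. The rest follows by a short computation from the results of Kabluchko, Vysotsky and Zaporozhets recalled below.

The constant $e^{1/3-\gamma}$ owes nothing to the symmetry of these two walks. Since $T$ is unchanged by invertible linear maps, we may normalize the covariance of the steps.

\begin{theorem}\label{general}
There are universal constants $C,n_0$ with the following property. Let $n\ge n_0$, let $X$ have mean zero and identity covariance, and suppose that $\kappa=\EE|X|^4/n^2$ is finite. Then
$$
N_X\le(1+Cn^{-1/5})\,\kappa\, e^{L_n}.
$$
If $\kappa\le e^n$, then also $N_X\ge(1-Cn^{-1/2})\,e^{L_n}$.
\end{theorem}

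Both bounds are attained up to a factor $1+o(1)$; see section \ref{secsharp}. Since $\kappa=1+\mathrm{Var}(|X|^2)/n^2$, the theorem gives $N_X=(1+o(1))e^{L_n}$ under the thin shell condition $\mathrm{Var}(|X|^2)=o(n^2)$. This covers steps of constant length, steps with independent coordinates of bounded fourth moment and, by \cite{Kl}, all isotropic log-concave steps. The proof also gives the limit law.

\begin{corollary}\label{clt}
For centered isotropic walks with $\log\kappa=o(\sqrt n)$, and in particular for the simple random walk, $(\log T-2n)/(2\sqrt n)$ converges in law to a standard Gaussian variable as $n\to\infty$.
\end{corollary}

For the lattice walk we can estimate the distribution of $T$ at all times. Let $U_2,U_3,\dots$ be independent Bernoulli variables with $\PP(U_k=1)=1/(2k)$, and put
$$
Z_N=U_2+\dots+U_N,\qquad q_N=\PP(Z_N<n).
$$

\begin{theorem}\label{discrete}
There is a universal constant $C$ such that the simple random walk on $\ZZ^n$ satisfies, for all $n,N\ge2$,
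\begin{equation}\label{tail1}
\Big(1-\frac Cn\Big)q_N\le\PP(0\notin\conv\{S_1,\dots,S_N\})\le\PP(T>N)\le\Big(1+\frac Cn\Big)q_N
\end{equation}
and
\begin{equation}\label{tail2}
\Big(1-\frac Cn-\frac{Cn}{\log^2N}\Big)(1-q_N)\le\PP(T\le N)\le1-q_N.
\end{equation}
\end{theorem}

\begin{remark}
One may prefer to call the origin extremal when it is a vertex of $\conv\{0,S_1,\dots,S_N\}$. This event lies between the two events in (\ref{tail1}). By (\ref{qexp}) below, the threshold is then $(1+O(n^{-1/2}))e^{L_n}$.
\end{remark}

Let us describe what was known. Tikhomirov and Youssef \cite{TY} showed that $\log\alpha(n)$ is of order $n$, and that $N(n)\le e^{Cn}$ for a large universal constant $C$. Kabluchko, Vysotsky and Zaporozhets \cite{KVZ} then proved that
\begin{equation}\label{kvz}
\PP(T>N)=q_N
\end{equation}
whenever the joint law of the steps is invariant under permutations and sign changes, and any $n$ of the $S_k$ are almost surely linearly independent. (This way of writing their formula is taken from Kabluchko and Tarasov \cite{KT}.) They deduced a Gaussian transition at $\log N\approx2n$ for such walks. The simple random walk is not in general position, and for it they obtained the one-sided bounds \cite[Section 2.5]{KVZ}
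\begin{equation}\label{kvz2}
\PP(0\notin\conv\{S_1,\dots,S_N\})\le q_N\le\PP(T>N).
\end{equation}
As far as we know, the upper bound of \cite{TY} for $N(n)$ has not been improved since, so that even the limit of $n^{-1}\log N(n)$ was undetermined. Versions of the problem in continuous time are treated by Kabluchko \cite{K}.

Our starting point is a recent exact identity of Bolotin and Zaporozhets \cite{BZ}. It replaces the positions of an arbitrary walk by its sums over the cycles of a random permutation, which are independent given the cycles. For the lattice walk we express $\PP(T\le N)$ through the dimension of the span of a random half of these sums. For general walks we show that long cycles may be replaced by Gaussian vectors, and that the short ones act through a single number, the mean face dimension of the cone they generate.

Section \ref{seccycles} collects the tools. The two bounds of theorem \ref{general} are proven in sections \ref{seclower} and \ref{secupper}. Section \ref{secdisc}, which does not depend on these two, treats the lattice walk. In section \ref{secremarks} we find the asymptotics of $\PP(T>N)$ in a fixed dimension, and list some questions.

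The letters $C,c$ and the constants implied by $O(\cdot)$ are positive and universal unless we say otherwise. We write $\pos(v)$ for the convex cone generated by a family of vectors $v$, so that $T\le N$ if and only if $\pos(S_1,\dots,S_N)=\RR^n$. We put $H_N=\sum_{k=1}^N1/k$. The symbols $\Bin(r)$, $\Pi_\lambda$ and $g,g_1,g_2,\dots$ stand for a binomial variable with parameters $r,1/2$, a Poisson variable with mean $\lambda$, and standard Gaussian vectors in $\RR^n$, all independent of whatever else is present.

\section{Cycles of a Random Permutation}\label{seccycles}

Let $\ell_1,\dots,\ell_K$ be the cycle lengths of a uniform permutation of $N$ points, and write $K=K_N$ when needed. Given the lengths, let $Y_1,\dots,Y_K$ be independent, with $Y_i$ distributed as $S_{\ell_i}$. The identity of \cite[Theorem 1.2]{BZ} states that, for every walk,
\begin{equation}\label{bz}
\PP(0\notin\conv\{S_1,\dots,S_N\})=\PP(0\notin\conv\{Y_1,\dots,Y_K\}).
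\end{equation}
As noted there, the corresponding statement about interiors is false. We use the following substitute.

Let $\chi$ be the Euler characteristic, that is, the linear functional on the span of the indicators of polyhedra which takes the value $(-1)^d$ on a nonempty relatively open polyhedron of dimension $d$. It vanishes on closed polyhedral cones other than subspaces. For a finite family $v=(v_i)$ put
$$
v^*=\{\theta:\langle\theta,v_i\rangle\ge0\mbox{ for all }i\},\qquad\psi(v)=\chi(\one_{v^*}).
$$
Then $\psi(v)=(-1)^{n-d}$ if $\pos(v)$ is a subspace of dimension $d$, and $\psi(v)=0$ otherwise. So $\psi(v)$ is the indicator of $\{\pos(v)=\RR^n\}$, except when $\pos(v)$ is a proper subspace.

\begin{lemma}\label{identity}
For every walk, $\EE\psi(S_1,\dots,S_N)=\EE\psi(Y_1,\dots,Y_K)$.
\end{lemma}
\textbf{Proof:} Fix $x_1,\dots,x_N\in\RR^n$. For a permutation $\sigma$, let $s(\sigma)$ be the family of partial sums $x_{\sigma(1)}+\dots+x_{\sigma(k)}$, and let $y(\sigma)$ be the family of sums over the cycles of $\sigma$. By Spitzer's combinatorial lemma \cite{Sp}, for any $N$ real numbers there are as many orderings with all partial sums non-negative as there are permutations with all cycle sums non-negative. Applied to the numbers $\langle\theta,x_k\rangle$, for each $\theta$, this gives $\sum_\sigma\one_{s(\sigma)^*}=\sum_\sigma\one_{y(\sigma)^*}$. Apply $\chi$, substitute $x_k=X_k$ and take expectations. \qed

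This lemma is a form of the valuation identity behind \cite{BZ}. The Gauss--Bonnet formula for cones was used for a similar purpose in \cite{PRZ}.

We need three standard facts about the cycle lengths; see \cite{ABT}.

\medskip\noindent
(i) \emph{The Feller coupling.} Let $\xi_2,\xi_3,\dots$ be independent Bernoulli variables with $\PP(\xi_k=1)=1/k$. Cut $\{1,\dots,N\}$ into blocks, starting a new block at each $k$ with $\xi_k=1$. The block lengths are distributed as the cycle lengths, and the length of the last block is uniform on $\{1,\dots,N\}$. In particular $K=1+\xi_2+\dots+\xi_N$, $\EE2^K=N+1$, and $\Bin(K-1)$ has the law of $Z_N$.

\medskip\noindent
(ii) \emph{Factorial moments.} Let $M$ be the number of ordered $r$-tuples of distinct cycles with lengths $l_1,\dots,l_r$, where $s=l_1+\dots+l_r\le N$. For any function $f$,
\begin{equation}\label{palm}
\EE[Mf(K_N)]=\frac{\EE f(r+K_{N-s})}{l_1\cdots l_r}.
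\end{equation}
Hence the number of cycles with length in a set $A$ has $r$-th factorial moment at most $(\sum_{l\in A}1/l)^r$. Likewise, for any function $a\ge0$,
\begin{equation}\label{expmom}
\EE\prod_{i=1}^K(1+a(\ell_i))\le\exp\Big(\sum_{l\ge1}\frac{a(l)}l\Big).
\end{equation}

\noindent
(iii) \emph{Geometric size.} If $N$ is replaced by a variable $G$ with $\PP(G=k)=(1-z)z^k$ for $k\ge0$, then the numbers of cycles of lengths $l=1,2,\dots$ are independent Poisson variables with means $z^l/l$.

\medskip
The constant in $L_n$ comes from the next lemma.

\begin{lemma}\label{poisson}
Let $Z$ be a finite sum of independent Bernoulli variables with parameters $p_k$, where $\sum p_k^2\le1$ and $\mu=\sum p_k\ge1$.

(a) If $V\ge0$ is integer valued and independent of $Z$, then for every integer $j$,
$$
|\PP(V+Z\ge j)-\PP(\Pi_{\mu+\EE V}\ge j)|\le C(1+\EE V^2)/\mu.
$$

(b) The second derivative of $\lambda\mapsto\PP(\Pi_\lambda\ge j)$ is $O(1/\lambda)$, uniformly in $j$.

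(c) If $|\mu-n|\le1$, then both $\PP(Z\ge n)$ and $\PP(\Pi_\mu\ge n)$ equal
$$
\frac12+\frac{\mu-n+1/3}{\sqrt{2\pi n}}+O(n^{-3/2}).
$$
\end{lemma}
\textbf{Proof:} Let $z=e^{it}$ and $w=z-1$, so that $\mathrm{Re}\,w=-|w|^2/2$. For non-negative integer variables $A,B$, the difference $\PP(A\ge j)-\PP(B\ge j)$ is the coefficient of $z^{j-1}$ in $(\EE z^A-\EE z^B)/w$. We bound coefficients by integrating over the circle, using
$$
\int_{-\pi}^\pi|w|^k|e^{\mu w}|\,dt\le C\mu^{-(k+1)/2},\qquad k=1,2.
$$
We have $\EE z^Z=e^{\mu w}h(w)$, where $h(w)=\prod_k(1+p_kw)e^{-p_kw}$ is entire and $|h(w)|\le e^{|w|^2/2}$. Hence $h(w)=1-\frac12w^2\sum p_k^2+O(|w|^3)$ for $|w|\le2$. Both $\EE z^V$ and $e^{w\EE V}$ equal $1+w\EE V+O(|w|^2\EE V^2)$, and (a) follows. The derivative in (b) is a coefficient of $we^{\lambda w}$, which gives (b).

In (c), the coefficient of $z^{n-1}$ in $we^{\mu w}$ equals $\PP(\Pi_\mu=n-1)(\frac{n-1}\mu-1)=O(n^{-3/2})$. So $\PP(Z\ge n)=\PP(\Pi_\mu\ge n)+O(n^{-3/2})$. Ramanujan's expansion, proven in \cite{Wa}, reads
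$$
\PP(\Pi_n\ge n)=\tfrac12+\big(\tfrac13+O(1/n)\big)\PP(\Pi_n=n).
$$
Finally, for $|\lambda-n|\le1$ the derivative of $\PP(\Pi_\lambda\ge n)$ is $\PP(\Pi_\lambda=n-1)=(2\pi n)^{-1/2}+O(n^{-3/2})$, by Stirling's formula. \qed

Since $\EE Z_N=(H_N-1)/2$, part (c) gives
\begin{equation}\label{qexp}
1-q_N=\frac12+\frac{\log N-L_n}{2\sqrt{2\pi n}}+O(n^{-3/2})\qquad\mbox{when }|\log N-L_n|\le1.
\end{equation}

This already determines $\alpha(n)$. Given the number of Poisson points, the Brownian increments satisfy the assumptions of (\ref{kvz}), so the origin is extremal with probability $\EE q_{\Pi_\alpha}$. By Chebyshev's inequality, $|\Pi_\alpha/\alpha-1|\le\alpha^{-1/4}$ outside an event of probability $\alpha^{-1/2}$. So for $|\log\alpha-L_n|\le1/2$, the quantity $1-\EE q_{\Pi_\alpha}$ has the expansion (\ref{qexp}) with $\alpha$ in place of $N$. Hence $\log\alpha(n)=L_n+O(1/n)$.

\section{The Lower Bound}\label{seclower}

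In this section and the next, $X$ is as in theorem \ref{general} and $n$ exceeds a suitable universal constant. In view of (\ref{qexp}), the lower bound for $N_X$ is a consequence of the following estimate.

\begin{theorem}\label{lower}
If $\kappa\le e^n$ and $|\log N-L_n|\le1$, then $\PP(T\le N)\le1-q_N+C/n$.
\end{theorem}

We will use three known results. The first is Bentkus's Berry--Esseen bound \cite{Be}: for every convex Borel set $A$,
\begin{equation}\label{bentkus}
|\PP(S_l/\sqrt l\in A)-\PP(g\in A)|\le\frac{Cn^{1/4}\EE|X|^3}{\sqrt l}\le Cn^{7/4}\sqrt{\kappa/l}=:\Delta_l.
\end{equation}
The last inequality is Cauchy--Schwarz. In particular, $S_l$ lies in a given proper subspace with probability at most $\Delta_l$.

The second is a theorem of Wagner and Welzl \cite{WW}: if $y_1,\dots,y_r$ are independent with a common density on $\RR^n$, then $\PP(0\in\conv\{y_1,\dots,y_r\})\le\PP(\Bin(r-1)\ge n)$. The condition $\pos(y)=\RR^n$ is open. Adding a small Gaussian noise and using Fatou's lemma, we get for an arbitrary common law
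\begin{equation}\label{ww}
\PP(\pos(y_1,\dots,y_r)=\RR^n)\le\PP(\Bin(r-1)\ge n).
\end{equation}

The third concerns conic intrinsic volumes; see \cite{ALMT}. For a polyhedral cone $D$, let $\pi_Dg$ be the point of $D$ nearest to $g$, and let $V_D$ be the dimension of the face containing $\pi_Dg$ in its relative interior. Then
\begin{equation}\label{statdim}
\EE V_D=\EE|\pi_Dg|^2.
\end{equation}
If $D'$ is a polyhedral cone which is not a subspace and $Q$ is a uniform orthogonal matrix, then the kinematic formula, applied to the polar cones, states that
\begin{equation}\label{kin}
\PP(D+QD'\ne\RR^n)=2\,\PP(V_D+V_{D'}\in\{n-1,n-3,\dots\}),
\end{equation}
with $V_D$ and $V_{D'}$ independent. The formula also holds, trivially, for $D'=\RR^n$.

\begin{lemma}\label{gauss}
For every polyhedral cone $D$ and every $r\ge1$,
$$
\PP(D+\pos(g_1,\dots,g_r)=\RR^n)=\PP(V_D+\Bin(r-1)\ge n).
$$
\end{lemma}
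\textbf{Proof:} The cone $D'=\pos(g_1,\dots,g_r)$ has a rotation invariant law, and it is almost surely not a proper subspace. Fix a set $I$ of $j<n$ indices, and let $u$ be the orthogonal projection of $g$ onto the span of $(g_i)_{i\in I}$. Up to a null set, $\pi_{D'}g$ lies in the relative interior of the face $\pos(g_i:i\in I)$ if and only if $u$ has positive coefficients in this basis and $\langle g-u,g_i\rangle<0$ for all $i\notin I$. Exactly one of the $2^r$ sign changes of $g_1,\dots,g_r$ achieves this. So, averaging over $D'$, we have $\PP(V_{D'}=j)=\PP(\Bin(r)=j)$ for $j<n$. Now use (\ref{kin}), together with the identity $2\PP(a+\Bin(1)\in\{n-1,n-3,\dots\})=\one_{\{a<n\}}$ for integers $a$. \qed

Put $m=\lceil\kappa n^6\rceil$, and let $N\ge m$. In the Feller coupling, call a block \emph{early} if the next block starts at some $k\le m$, and \emph{late} otherwise. The early blocks are determined by $\xi_2,\dots,\xi_m$, and their expected number is $H_m-1$. Let $D$ be the cone generated by the early vectors $Y_i$. Its law does not depend on $N$. Put
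$$
F(N)=\PP(\pos(Y_1,\dots,Y_K)=\RR^n),\qquad F(0)=0.
$$

\begin{lemma}\label{reduce}
If $N\ge n^3m$, then both $F(N)$ and $\PP(T\le N)$ equal
$$
\PP(V_D+Z_N-Z_m\ge n)+O(n^{-5/4}),
$$
where $V_D$ is independent of $Z_N-Z_m$. If $D$ is replaced by the cone generated by some of the early vectors, selected using only the early lengths and vectors, then this expression remains a lower bound.
\end{lemma}
\textbf{Proof:} By lemma \ref{identity}, $|F(N)-\PP(T\le N)|$ is at most the probability that $\pos(S_1,\dots,S_N)$ is a proper subspace, plus the same probability for $\pos(Y_1,\dots,Y_K)$. In the first case the steps do not span $\RR^n$. Looking at the sums of $n$ disjoint groups of $\lfloor N/n\rfloor$ steps, we see that this has probability at most $n\Delta_{\lfloor N/n\rfloor}=O(n^{-5/4})$. In the second case the vector of the last block lies in the span of the others, and this span is proper. That has probability at most $N^{-1}\sum_{l\le N}\Delta_l=O(n^{-5/4})$.

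For a fixed polyhedral cone $D'$, the set $\{y:D'+\pos(y)=\RR^n\}$ is an intersection of half-spaces, hence convex. By (\ref{bentkus}), replacing one vector $Y_i$ by $\sqrt{\ell_i}\,g_i$ changes the conditional probability, given the lengths, of generating $\RR^n$ by at most $\Delta_{\ell_i}$. We replace all the late vectors in turn. Given $\xi_k=1$, the block ending at $k-1$ has length uniform on $\{1,\dots,k-1\}$. Therefore
$$
\EE\sum_{i\ \mathrm{late}}\ell_i^{-1/2}\le\frac2{\sqrt N}+\sum_{k>m}\frac2{k\sqrt{k-1}}\le\frac C{\sqrt m},
$$
and the total error is $O(n^{7/4}\sqrt{\kappa/m})=O(n^{-5/4})$.

The number of late blocks is $r=1+\sum_{m<k\le N}\xi_k$. It is independent of the early blocks and their vectors, and $\Bin(r-1)$ has the law of $Z_N-Z_m$. Lemma \ref{gauss} now gives the formula. Shrinking $D$ can only decrease the left side in lemma \ref{gauss}, which gives the last assertion. \qed

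\noindent\textbf{Proof of theorem \ref{lower}:} The idea is that (\ref{ww}) gives the desired inequality at a geometric time, and lemma \ref{reduce} shows that $F$ is smooth enough to pass to a fixed time.

Let $G$ be as in fact (iii), with $1-z=e^{-H_N}$. At size $G$ the vectors $Y_i$ form a Poisson process, so given their number they may be listed as an independent sample from one law. By (\ref{ww}) and fact (i), with the convention $q_0=1$,
\begin{equation}\label{geom}
\EE F(G)\le\EE(1-q_G).
\end{equation}
Put $M_0=e^{5n/4}$. Since $\kappa\le e^n$, we have $M_0\ge n^3m$ and $H_m\le n+O(\log n)$. By lemma \ref{reduce} and lemma \ref{poisson}(a), applied conditionally on $V_D$, for all $M\ge M_0$,
$$
F(M)=f(H_M)+O(1/n),\qquad f(h):=\PP(V_D+\Pi_{(h-H_m)/2}\ge n).
$$
For $h\ge5n/4$ we have $|f'(h)|\le1$, and $|f''(h)|\le C/n$ by lemma \ref{poisson}(b). So on the event $\{G\ge M_0\}$,
$$
F(G)=f(H_N)+f'(H_N)(H_G-H_N)+O\Big(\frac{1+(H_G-H_N)^2}n\Big).
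$$
On the complementary event, whose probability is $O(e^{-3n/4})$, the same holds with an error $O(n)$.

Now $\EE H_G=\sum_kz^k/k=H_N$. Also, $1-z$ is of order $1/N$, so $\PP(|H_G-H_N|>s)\le Ce^{-s}$ and $\EE(H_G-H_N)^2\le C$. It follows that
$$
\EE F(G)=f(H_N)+O(1/n)=\PP(T\le N)+O(1/n).
$$
The same argument with the function $\PP(\Pi_{(h-1)/2}\ge n)$ gives $\EE(1-q_G)=1-q_N+O(1/n)$. Together with (\ref{geom}), this proves the theorem. \qed

\noindent\textbf{Proof of corollary \ref{clt}:} Fix $x\in\RR$ and take $N=\lfloor e^{2n+2x\sqrt n}\rfloor$ in lemma \ref{reduce}. The variable $V_D$ is at most the number of early blocks, so $\EE V_D\le H_m=o(\sqrt n)$. The Bernoulli sum $Z_N-Z_m$ has mean $n+x\sqrt n+o(\sqrt n)$ and variance $n+o(n)$. The central limit theorem finishes the proof. \qed

\section{The Upper Bound}\label{secupper}

Here we prove the other half of theorem \ref{general}, with no restriction on the size of $\kappa$.

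\begin{theorem}\label{upper}
If $\log N\ge L_n+\log\kappa+n^{-1/5}$, then $\PP(T\le N)>1/2$.
\end{theorem}

We will discard the early vectors that are abnormally short. The others are nearly orthogonal, and so each contributes about $1/2$ to the mean face dimension. Two lemmas make this precise. Put
$$
\eta=n^{-1/4},\qquad\delta=5\eta\log n,\qquad b=1-\frac{1-\delta}\kappa .
$$

\begin{lemma}\label{smallball}
For every $l\ge1$ we have $\PP(|S_l|^2<\eta ln)\le b^l+2/(\eta^2n)$.
\end{lemma}
\textbf{Proof:} Let $\omega=|X|^2/n$, so that $\EE\omega=1$ and $\EE\omega^2=\kappa$. For $t>0$ the function $x\mapsto(1-e^{-tx})/x=\int_0^te^{-sx}ds$ is convex. Jensen's inequality for the probability measure $\omega\,d\PP$ gives $\EE(1-e^{-t\omega})\ge(1-e^{-t\kappa})/\kappa$. With $t=(\log n)/\kappa$, Markov's inequality yields
$$
\PP\Big(\sum_{k\le l}|X_k|^2<2\eta ln\Big)\le\Big[e^{2\eta t}\Big(1-\frac{1-1/n}\kappa\Big)\Big]^l\le b^l,
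$$
where we used $e^{2\eta t}\le1+4\eta t$. The remaining part of $|S_l|^2$ is $\sum_{j\ne k}\langle X_j,X_k\rangle$, which has mean zero and variance $2l(l-1)n$. It is smaller than $-\eta ln$ with probability at most $2/(\eta^2n)$. \qed

\begin{lemma}\label{gram}
Let $u_1,\dots,u_J$ be unit vectors with Gram matrix $A$, and let $D'$ be the cone they generate. Then $\EE V_{D'}\ge\frac12J(1-\|A-Id\|_{HS})$.
\end{lemma}
\textbf{Proof:} Put $h_i=\max(\langle g,u_i\rangle,0)$ and $v=\sum_ih_iu_i\in D'$. Then $\langle g,v\rangle=|h|^2$ and $|v|^2\le\|A\|_{op}|h|^2$. Since $\langle g,v\rangle\le|\pi_{D'}g|\,|v|$, we get $|\pi_{D'}g|^2\ge|h|^2/\|A\|_{op}$. Now use (\ref{statdim}), the identity $\EE|h|^2=J/2$, and $1/\|A\|_{op}\ge1-\|A-Id\|_{HS}$. \qed

\noindent\textbf{Proof of theorem \ref{upper}:} Call an early block \emph{good} if $\ell_i\ge\eta\kappa$ and $|Y_i|^2\ge\eta\ell_in$. Let $J$ be the number of good blocks, and let $J'\ge J$ be the number of early blocks with $\ell_i\ge\eta\kappa$. Since $\sum_{\eta\kappa\le l\le m}1/l\le C\log n$, fact (ii) gives $\EE J'^2\le C\log^2n$.

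The expected number of blocks of length $l$ is at most $1/l$. For $l<\eta\kappa$ we use the bound $1\le b^l+l/\kappa$, and for larger $l$ we use lemma \ref{smallball}. The expected number of early blocks that are not good is then at most
$$
\sum_{l\ge1}\frac{b^l}l+\eta+\frac{C\log n}{\eta^2n}=\log\kappa+O(n^{-1/4}\log n).
$$
Thus $\EE J\ge H_m-1-\log\kappa-Cn^{-1/4}\log n$.

Let $A$ be the Gram matrix of the normalized good vectors, and let $D'$ be their cone. Given the lengths, $\langle Y_i,Y_j\rangle^2$ has mean $\ell_i\ell_jn$ for $i\ne j$. So the conditional mean of $\|A-Id\|_{HS}^2$ is at most $J'^2/(\eta^2n)$, and
$$
\EE\big[J\|A-Id\|_{HS}\big]\le\frac{\EE J'^2}{\eta\sqrt n}\le Cn^{-1/4}\log^2n.
$$
Write $V=V_{D'}$. By lemma \ref{gram}, and since $V\le J'$,
$$
\EE V\ge\tfrac12(H_m-1-\log\kappa)-Cn^{-1/4}\log^2n,\qquad\EE V^2\le C\log^2n.
$$
The mean of $Z_N-Z_m$ is $\mu=(H_N-H_m)/2\ge n/2$. As $H_N\ge\log N+\gamma$,
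$$
\mu+\EE V\ge n-\tfrac13+\tfrac12n^{-1/5}-Cn^{-1/4}\log^2n\ge n-\tfrac13+\tfrac14n^{-1/5}=:\lambda .
$$
By lemma \ref{reduce} and lemma \ref{poisson}(a),(c),
$$
\PP(T\le N)\ge\PP(\Pi_\lambda\ge n)-\frac{C\log^2n}n\ge\frac12+\frac{n^{-1/5}}{4\sqrt{2\pi n}}-\frac{C\log^2n}n>\frac12 .
$$
This proves theorem \ref{upper}, and with it theorem \ref{general}. \qed

\section{The Discrete Setting}\label{secdisc}

We now prove theorem \ref{discrete} and complete the proof of theorem \ref{main}. From here on, $S$ is the simple random walk on $\ZZ^n$ and $n\ge2$. We begin with the probability that it lies in a subspace. For $i\ge1$ put $a_i=\min(1,3i/n)$, and define
$$
\rho(l,i)=\begin{cases}a_i&l\le3,\\ a_i^2&3<l\le n^5,\\ \sqrt{n/l}&l>n^5.\end{cases}
$$
Note that $\rho(l,i)$ is non-increasing in $l$.

\begin{lemma}\label{subspace}
Let $E\subset\RR^n$ be a subspace of dimension $j<n$. Then
\begin{equation}\label{codim}
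\PP(S_l\in E)\le(n/l)^{(n-j)/2},
\end{equation}
and $\PP(S_l\in E)\le\rho(l,i)$ for every $i>j$.
\end{lemma}
\textbf{Proof:} Choose a set $I$ of $j$ coordinates which determine the points of $E$, and put $d=n-j$. Condition on the axis of every step, and on the signs of the steps along the axes in $I$. The other $d$ coordinates of $S_l$ are then independent one-dimensional walks, with $\nu_k$ steps say, and they must take prescribed values. Each does so with probability at most $(\nu_k+1)^{-1/2}$. By the multinomial formula,
$$
\EE\prod_{k\notin I}\frac1{\nu_k+1}\le\frac{n^d}{(l+1)\cdots(l+d)},
$$
and Jensen's inequality gives (\ref{codim}).

It remains to treat $l\le n^5$, and we may assume $j<i<n/3$. Condition on all steps but the last. Either the last step is along an axis in $I$, or it must take one prescribed value out of $2d$. So $\PP(S_l\in E)\le j/n+1/(2d)\le a_i$.

If $l\ge4$, condition on all steps but the last four. With probability at most $6(j/n)^2$, two or more of these four are along axes in $I$. Otherwise, after conditioning on the step along $I$ if there is one, a sum of at least three steps along the other $d$ axes must take a prescribed value. A given value is the sum of at most $6d$ of the $(2d)^3$ triples of such steps. Hence $\PP(S_l\in E)\le6j^2/n^2+3/(2d)^2\le a_i^2$. \qed

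Number the cycles so that $\ell_1\le\dots\le\ell_K$. \emph{Mark} each of the first $K-1$ cycles independently with probability $1/2$. Let $Z$ be the number of marks, which has the law of $Z_N$. (Marked cycles are used in \cite{KT} to rewrite (\ref{kvz}).) Let $W_i$ be the span of the marked vectors among $Y_1,\dots,Y_i$, and put $W=W_{K-1}$. The next lemma shows that, up to a small error, $\PP(T\le N)$ is the probability that the marked vectors span $\RR^n$.

\begin{lemma}\label{span}
We have
\begin{equation}\label{weak}
|\PP(T\le N)-\PP(W=\RR^n)|\le\PP(Y_K\in W\ne\RR^n)+ne^{-N/n},
\end{equation}
\begin{equation}\label{strict}
\PP(0\notin\conv\{S_1,\dots,S_N\})=\EE\big[(-1)^{Z-\dim W}\one_{\{Y_K\notin W\}}\big].
\end{equation}
\end{lemma}
\textbf{Proof:} For $I\subset\{1,\dots,K\}$, let $\rk I$ be the rank of $(Y_i)_{i\in I}$. Multiply the identities $\one_{\{a\ge0\}}+\one_{\{-a\ge0\}}=1+\one_{\{a=0\}}$ over $a=\langle\theta,Y_i\rangle$, and apply $\chi$ in the variable $\theta$. This gives
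\begin{equation}\label{whitney}
\sum_{\varepsilon\in\{\pm1\}^K}\psi(\varepsilon_1Y_1,\dots,\varepsilon_KY_K)=\sum_I(-1)^{n-\rk I}.
\end{equation}
The terms of $I$ and $I\cup\{K\}$, where $K\notin I$, are equal if $Y_K$ is in the span of $(Y_i)_{i\in I}$, and they cancel otherwise. By the symmetry of the $Y_i$ and lemma \ref{identity},
$$
\EE\psi(S_1,\dots,S_N)=\EE\big[(-1)^{n-\dim W}\one_{\{Y_K\in W\}}\big].
$$
If $\pos(S_1,\dots,S_N)$ is a proper subspace, then some axis is never used, which has probability at most $ne^{-N/n}$. This proves (\ref{weak}).

Next, start from $\one_{\{a>0\}}+\one_{\{-a>0\}}=1-\one_{\{a=0\}}$. The same computation shows that the number of $\varepsilon$ with $0\notin\conv\{\varepsilon_iY_i\}$ is $\sum_I(-1)^{|I|-\rk I}$, which is the Whitney--Zaslavsky formula \cite{Z}. Now the paired terms cancel when $Y_K$ is in the span, and are equal otherwise. So (\ref{strict}) follows from (\ref{bz}). \qed

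Call a cycle \emph{short} if its length is at most $n^5$, and \emph{long} otherwise. Put
$$
\rho_i=\rho(\ell_i,i),\qquad R=\sum_{i=1}^K\rho_i=R'+R'',\qquad\Lambda=\prod_{i=1}^K(1+\rho_i)=\Lambda'\Lambda'',
$$
where one prime refers to the short cycles and two primes to the long ones. Let $J$ be the number of short cycles, and $J_0$ the number of cycles of length at most $3$. Then
\begin{equation}\label{rprime}
R'\le J,\qquad R'\le3J_0^2/n+9J^3/n^2.
\end{equation}

\begin{lemma}\label{moments}
For all $N$ we have $\EE R'\le C/n$, $\EE R''\le C/n^2$ and $\EE\Lambda\le1+C/n$.
\end{lemma}
\textbf{Proof:} By fact (ii), $\EE J_0^2\le C$ and $\EE J^3\le C\log^3n$, which gives the first bound. The second is $\sum_{l>n^5}\sqrt n\,l^{-3/2}\le C/n^2$. Since $(1+\rho_i)^2\le1+3\rho_i$, inequality (\ref{expmom}) gives $\EE\Lambda''^2\le1+C/n^2$, and it also gives $\EE e^{3J}\le Cn^{100}$. If $J\le\sqrt n$ then $R'\le12$, and so $\Lambda'^2\le e^{2R'}\le1+CR'$. In all cases $\Lambda'^2\le e^{2J}$. Therefore
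$$
\EE\Lambda'^2\le1+C\EE R'+e^{-\sqrt n}\,\EE e^{3J}\le1+C/n.
$$
The Cauchy--Schwarz inequality completes the proof. \qed

Write $\PP_\ell$ for the probability conditioned on the lengths. Say that cycle $i\le K$ \emph{fails} if $Y_i\in W_{i-1}\ne\RR^n$. Since $\dim W_{i-1}<i$, lemma \ref{subspace} shows that this has probability at most $\rho_i$, given the lengths, all the marks and $Y_1,\dots,Y_{i-1}$. If no marked cycle fails, then $\dim W=\min(Z,n)$.

\bigskip\noindent
\textbf{Proof of theorem \ref{discrete}:} We start with (\ref{tail1}), whose middle inequality is trivial. Put $\varphi=\PP_\ell(Z<n)$, so that $\EE\varphi=q_N$.

Consider the sequence of increments $\dim W_i-\dim W_{i-1}$, for $i<K$. As long as $W_{i-1}\ne\RR^n$, the next increment is $1$ with conditional probability at most $1/2$, and it is $0$ with conditional probability at most $(1+\rho_i)/2$. So each sequence with fewer than $n$ ones has probability at most $2^{-(K-1)}\prod_{i<K}(1+\rho_i)$. Summing over these sequences, and then considering $Y_K$, we get
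\begin{equation}\label{likelihood}
\PP_\ell(W\ne\RR^n)+\PP_\ell(Y_K\in W\ne\RR^n)\le(1+\rho_K)\PP_\ell(W\ne\RR^n)\le\varphi\Lambda.
\end{equation}

In the Feller coupling, changing one $\xi_k$ from $0$ to $1$ splits a block in two. This increases $K$, and for no $i$ does it increase the $i$-th smallest length. Hence $\varphi$ is a decreasing function of the independent variables $\xi_k$, while $\Lambda$ and $R$ are increasing. By Harris's inequality \cite{H} and lemma \ref{moments},
\begin{equation}\label{harris}
\EE[\varphi\Lambda]\le(1+C/n)q_N,\qquad\EE[\varphi R]\le(C/n)q_N.
\end{equation}

From (\ref{weak}), (\ref{likelihood}) and (\ref{harris}) we obtain $\PP(T>N)\le(1+C/n)q_N+ne^{-N/n}$. We also have $q_N\ge\PP(Z_N=0)\ge N^{-1/2}$. If $N\ge n^3$, the last term is therefore at most $Cq_N/n$. If $N<n^3$, then $1-q_N\le\EE Z_N^2/n^2\le C/n$, so $1\le(1+C/n)q_N$ after enlarging $C$. This proves the last inequality in (\ref{tail1}).

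For the first inequality, let $\mathcal A$ be the event that $Z=\dim W<n$ and $Y_K\notin W$. It holds whenever $Z<n$ and no cycle fails, so $\PP_\ell(\mathcal A)\ge\varphi(1-R)$. The variable on the right of (\ref{strict}) equals $1$ on $\mathcal A$, and it vanishes when $W=\RR^n$. Its mean is thus at least $2\PP(\mathcal A)-\PP(W\ne\RR^n)$. By (\ref{likelihood}) and (\ref{harris}), this is at least $(1-C/n)q_N$.

\medskip
We turn to (\ref{tail2}). Its upper bound is part of (\ref{kvz2}). For the lower bound we may assume that $n$ is large and $N\ge e^{\sqrt n}$, since otherwise the left side is non-positive for a suitable $C$. Put $t=1+4n/\log N\le5\sqrt n$.

The probability $\PP(Z=j)$ is proportional to the $j$-th elementary symmetric polynomial $e_j$ in the numbers $1/(2k-1)$, $2\le k\le N$. For $1\le j\le n$,
$$
je_j\ge e_{j-1}\sum_{k=n+1}^N\frac1{2k-1}\ge\frac{\log N}4\,e_{j-1}.
$$
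So $\PP(Z\ge j-1)\le t\,\PP(Z\ge j)$ for $j\le n$. Consequently,
\begin{equation}\label{tilt}
\PP(Z\ge n-r)\le t^r(1-q_N)\quad(r\ge0),\qquad\mbox{and}\qquad1-q_N\ge t^{-n}.
\end{equation}

We first bound the error in (\ref{weak}). If $K\le\sqrt N$ then $\ell_K\ge\sqrt N$, and if $\dim W=n-d$ then $Z\ge n-d$. By (\ref{codim}), (\ref{tilt}) and $\EE2^K=N+1$,
$$
\PP(Y_K\in W\ne\RR^n)\le(N+1)2^{-\sqrt N}+(1-q_N)\sum_{d=1}^n\big(t\sqrt n\,N^{-1/4}\big)^d.
$$
Since $N\ge e^{\sqrt n}$ and $1-q_N\ge(5\sqrt n)^{-n}$, this quantity and $ne^{-N/n}$ are both $O(n^{-2})(1-q_N)$. Thus
\begin{equation}\label{spanning}
\PP(T\le N)=\PP(W=\RR^n)+O(n^{-2})(1-q_N).
\end{equation}

Now apply (\ref{palm}) with the increasing function $f(k)=\PP(\Bin(k-1)\ge n)$. By (\ref{tilt}),
$$
\EE f(r+K_{N-s})\le\EE f(r+K_N)\le\PP(Z\ge n-r)\le t^r(1-q_N).
$$
So, conditionally on $Z\ge n$, the expected number of $r$-tuples of cycles with lengths $l_1,\dots,l_r$ is at most $t^r/(l_1\cdots l_r)$. With (\ref{rprime}) this gives
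$$
\EE[R\mid Z\ge n]\le C\Big(\frac{t^2}n+\frac{t^3\log^3n}{n^2}+\frac t{n^2}\Big)\le\frac{Ct^2}n.
$$
If $Z\ge n$ and no cycle fails, then $W=\RR^n$. Hence $\PP(W=\RR^n)\ge(1-Ct^2/n)(1-q_N)$, and (\ref{tail2}) follows from (\ref{spanning}). \qed

\noindent\textbf{Proof of theorem \ref{main}:} We have already dealt with $\alpha(n)$. For $N(n)$, by (\ref{qexp}) and (\ref{spanning}) it is enough to show that, for $N\ge e^n$,
\begin{equation}\label{local}
\PP(Z\ge n)-\PP(W=\RR^n)=\PP(Z\ge n,\ W\ne\RR^n)\le Cn^{-3/2}.
\end{equation}
Let $B$ be the number of short marked cycles that fail. Its mean given the lengths is at most $R'$. On the event in (\ref{local}), either a long cycle fails, or $\dim W=Z-B$ and so $n\le Z<n+B$.

Condition on the lengths, and on the marks and vectors of the short cycles. If $K-1-J\ge n/2$, the remaining part of $Z$ is distributed as $\Bin(K-1-J)$, whose atoms are at most $C/\sqrt n$. The probability in (\ref{local}) is therefore at most
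$$
\EE R''+Cn^{-1/2}\,\EE R'+\PP(K-1-J<n/2).
$$
The first two terms are $O(n^{-3/2})$ by lemma \ref{moments}. The third is $O(e^{-cn})$, because $K$ is a Bernoulli sum with mean $H_N\ge n$ and $\EE e^{3J}\le Cn^{100}$. This proves (\ref{local}). Hence $\PP(T\le N)$ has the expansion (\ref{qexp}), and $\log N(n)=L_n+O(1/n)$. \qed

\section{Remarks and Further Questions}\label{secremarks}

\subsection{A fixed dimension}
Eldan \cite[Section 6]{E} asked how the probability of being extremal decays when $n$ is fixed and $N\to\infty$. For symmetric walks in general position this is answered in \cite{KVZ}. For the lattice walk, the answer differs from theirs by a constant factor.

\begin{proposition}\label{fixed}
Fix $n\ge2$, and put $\beta=\sum_{l\ge1}\PP(S_l=0)/(2l)$. The simple random walk on $\ZZ^n$ satisfies, as $N\to\infty$,
$$
\PP(T>N)=(1+o(1))\,e^\beta\,\frac{(\log N)^{n-1}}{2^{n-2}(n-1)!\sqrt{\pi N}}.
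$$
\end{proposition}
\textbf{Proof:} In this proof constants may depend on $n$. Let $G$ be as in fact (iii), with $z\uparrow1$. Mark every cycle, the longest included, with probability $1/2$, and let $\widehat W$ be the span of the marked vectors. By (\ref{whitney}) and lemma \ref{identity}, $\EE\psi(S_1,\dots,S_G)=\EE(-1)^{n-\dim\widehat W}$. Since $\EE ne^{-G/n}=O(1-z)$, we get
$$
\PP(T>G)=2\,\PP(n-\dim\widehat W\mbox{ is odd})+O(1-z).
$$

The marked pairs $(\ell_i,Y_i)$ form a Poisson process with intensity $\frac{z^l}{2l}\PP(S_l\in dy)$, of total mass $\lambda=\frac12\log\frac1{1-z}$. Order its points by length, breaking ties with independent uniform labels, and select those whose vector is not in the span of the preceding ones. An increasing, linearly independent tuple $v$ is the selected one if and only if every other point lies in the span of the members of $v$ that precede it. Let $\beta(v)$ be the intensity of the set of such points. By the Mecke formula, $\PP(\dim\widehat W=j)$ is the integral of $e^{\beta(v)-\lambda}$ over increasing, linearly independent $j$-tuples.

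Let $j<n$. By (\ref{codim}), $\beta(v)$ is bounded, and if all the lengths in $v$ exceed $M$ then $\beta(v)=\beta+O(M^{-1/2})+o(1)$. The increasing $j$-tuples have total mass $\lambda^j/j!$. For fixed $M$, those which are linearly dependent or contain a length at most $M$ have mass $O(\lambda^{j-1})$, again by (\ref{codim}). Letting $z\uparrow1$ and then $M\to\infty$, we find $\PP(\dim\widehat W=j)=(1+o(1))e^{\beta-\lambda}\lambda^j/j!$. The term $j=n-1$ dominates, so
$$
\sum_{N\ge0}z^N\PP(T>N)=(1+o(1))\frac{2e^\beta\lambda^{n-1}}{(n-1)!\sqrt{1-z}}.
$$
The Tauberian theorem for monotone sequences \cite[Section XIII.5]{F} gives the claim. \qed

\subsection{Sharpness}\label{secsharp}
The error $C/n$ has the right order on both sides of (\ref{tail1}). On the left, take $N=2$, for which $q_2=1$ and $\PP(S_2=0)=1/(2n)$. On the right, proposition \ref{fixed} and the asymptotics of $q_N$ in \cite{KVZ} give $\PP(T>N)/q_N\to e^\beta\ge1+1/(8n)$ as $N\to\infty$.

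In theorem \ref{general}, every symmetric $X$ with a density attains the lower bound, by (\ref{kvz}) and (\ref{qexp}). For the upper bound, let $X$ equal $g/\sqrt p$ with probability $p$, and $0$ otherwise. Then $\kappa=(1+2/n)/p$. The number of nonzero steps up to time $N$ is binomial with mean $Np$, and the argument used for $\alpha(n)$ gives $N_X=(1+O(1/n))\kappa e^{L_n}$. So the factor $\kappa$ cannot be improved.

\subsection{Open questions}
The assumption $\kappa\le e^n$ was needed in order to pass from a geometric time to a fixed one. Inequality (\ref{geom}) itself holds for every walk.

\begin{question}
Is there a universal $c>0$ such that $N_X\ge ce^{2n}$ for every random walk in $\RR^n$, with no assumption on the steps?
\end{question}

For walks without symmetry we have located the median and the limit law, but not the tails.

\begin{question}
Under the thin shell condition, does $\PP(T>N)/q_N$ tend to $1$ uniformly in $N$ as $n\to\infty$?
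\end{question}

\end{document}
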